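\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Explicit essential components of optimal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we construct thin essential components. For every $\epsilon>0$ we give a closed formula for an essential component with $O((\log x)^{1+\epsilon})$ elements up to $x$. This order of growth is best possible, and it had been reached only by Ruzsa's probabilistic argument. The elements can be taken to be $k$th powers, for any given $k$. We also show that the numbers $\lfloor 2^n/m\rfloor$ with $m\le n^\gamma$ form an essential component if and only if $\gamma\ge1$, and that no finitely generated multiplicative semigroup is an essential component of $\F_q[t]$.
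\end{abstract}

\section{Introduction}

\subsection{Statements of results}

In this paper, we ask how thin an explicitly given set can be if adding it is to increase the density of every other set. For a set $A$ of non-negative integers write $A(x):=|A\cap[1,x]|$ and
\[
\sigma(A):=\inf_{N\in\N}\frac{A(N)}{N},\qquad \underline d(A):=\liminf_{N\to\infty}\frac{A(N)}{N}.
\]
A set $H$ of non-negative integers with $0\in H$ is an \emph{essential component} if $\sigma(A+H)>\sigma(A)$ whenever $0<\sigma(A)<1$.

Khinchin \cite{khinchin} proved that the squares have this property, and Erd\H{o}s \cite{erdos} proved it for every additive basis. Linnik \cite{linnik} found an essential component with $H(x)=x^{o(1)}$, which is therefore not a basis. Wirsing \cite{wirsing} constructed one with
\begin{equation}\label{eq_wirsing}
H(x)\le\exp\big(O(\sqrt{\log x}\,\log\log x)\big).
\end{equation}
The true threshold was determined by Ruzsa \cite{ruzsa}. He showed that every essential component satisfies $H(x)\ge(\log x)^{1+c}$ for some $c>0$ and all large $x$, and that for every $\epsilon>0$ there is one with $H(x)\ll(\log x)^{1+\epsilon}$. His examples are random. The problem of matching them by a deterministic construction has remained open, and (\ref{eq_wirsing}) is the best explicit bound that we know of in the literature (see the discussion in \cite{ge-le}).

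We solve this problem. Let $2^{v(n)}$ be the largest power of $2$ dividing $n$. For $0<\delta\le1$ and $n\in\N$ put
\begin{equation}\label{defn_S}
S_\delta(n):=\{0\}\cup\Big\{\Big\lfloor\frac{2^{n+i}}{m}\Big\rfloor : 0\le i\le n^\delta,\ 1\le m\le n^\delta\,2^{v(n)}\Big\},
\end{equation}
and for $k\in\N$ put
\begin{equation}\label{defn_H}
H_{\delta,k}:=\{1\}\cup\big\{(s\,2^{\lfloor jn/k\rfloor}+z)^k : n\in\N,\ z\in S_\delta(n),\ 0\le s<k,\ 0\le j\le k\big\}.
\end{equation}
All the parameters $i,m,s,j$ are integers. In particular $H_{\delta,1}$ is the union of $\{1\}$ and the sets $S_\delta(n)$.

\begin{Theorem}\label{theorem_main}
Let $0<\delta\le1$ and $k\in\N$. Then $H_{\delta,k}$ is an essential component, and
\[
H_{\delta,k}(x)\ll_{\delta,k}(\log x)^{1+3\delta}\qquad(x\ge2).
\]
Moreover there is $c=c(\delta,k)>0$ such that $\underline d(A+H_{\delta,k})\ge\alpha+c\,\alpha(1-\alpha)$ whenever $\underline d(A)=\alpha$.
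\end{Theorem}

By Ruzsa's lower bound, the exponent cannot be lowered to $1+o(1)$. The case $k=2$ shows that Khinchin's theorem already holds for an explicit set of squares of this size. The sets are also explicit in the computational sense used for additive bases in \cite{jpsz}.

\begin{Corollary}\label{corollary_time}
For every $\epsilon>0$ and $k\in\N$ there is an essential component $H$ of $k$th powers such that $H(x)\ll(\log x)^{1+\epsilon}$ and $H\cap[0,x]$ can be listed deterministically in time $(\log x)^{O(1)}$.
\end{Corollary}

If we allow about $(\log x)^2$ elements, the formula becomes much simpler. For $\gamma>0$ let
\[
F_\gamma:=\{0,1\}\cup\{\lfloor2^n/m\rfloor : n\in\N,\ 1\le m\le n^\gamma\}.
\]

\begin{Theorem}\label{theorem_second}
The set $F_\gamma$ is an essential component if and only if $\gamma\ge1$.
\end{Theorem}

Erd\H{o}s asked whether the numbers $2^m3^n$, of which there are also about $(\log x)^2$ up to $x$, form an essential component (see \cite{ruzsa-survey}). We are not able to decide this. We can answer the corresponding question for polynomials over a finite field, for any number of generators.

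For $A\subseteq\F_q[t]$ let $A_n$ be the set of elements of $A$ of degree less than $n$. Following Ge and L\^e \cite{ge-le}, who proved analogues of Ruzsa's theorems for polynomials, we call $H\subseteq\F_q[t]$ an essential component if
\[
\liminf_{n\to\infty}q^{-n}|A_n+H_n|>\liminf_{n\to\infty}q^{-n}|A_n|
\]
whenever the right-hand side lies in $(0,1)$.

\begin{Theorem}\label{theorem_third}
Let $g_1,\dots,g_r\in\F_q[t]$ be non-zero and let $H=\{0\}\cup\{g_1^{e_1}\cdots g_r^{e_r}:e_i\ge0\}$. For every $\alpha\in(0,1)$ there is $A\subseteq\F_q[t]$ with
\[
\lim_{n\to\infty}q^{-n}|A_n|=\liminf_{n\to\infty}q^{-n}|A_n+H_n|=\alpha.
\]
In particular $H$ is not an essential component.
\end{Theorem}

\subsection{Outline of the proof of Theorem \ref{theorem_main}}

An averaging argument of Erd\H{o}s \cite{erdos} gives a shift $h\le N$ which moves many elements of $A$ into $[1,N]\setminus A$. We have to pass from this arbitrary shift to shifts from the thin set $H$. In Section \ref{section_criterion} we do so by Fourier analysis, as has been usual in this subject since \cite{linnik}. The main condition required of $H$ is roughly the following: if $\theta$ is not within $1/M$ of an integer, then $b\theta$ is far from an integer for a positive proportion of the elements $b\in H$ of size at most about $M$. The elements may be weighted, but the weights must not depend on $\theta$.

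In Section \ref{section_local} we solve a local version of this problem, in which $n$ is fixed. With $y=2^n\theta$, the number $\theta\lfloor2^{n+i}/p\rfloor$ is close to $2^iy/p$. We show that for many primes $p$ the points $y/p$ are well spaced modulo $1$. Only few binary words have few digit changes, so many of these points have many digit changes, which is what we need. Averaging over primes, and using that a fixed integer has few prime divisors, is the idea behind the thin sets modulo $N$ of Ajtai, Iwaniec, Koml\'os, Pintz and Szemer\'edi \cite{aikps}; see also \cite{rsw}, \cite{bdfkk}. The count of sparse words is the same as in Justesen's codes \cite{justesen}.

The local argument needs primes up to about $\log|y|$, and we cannot afford that many denominators for every $n$. However, the larger $\log |y|$ is, the more we may round $n$ down. In Section \ref{section_expansion} we therefore use large denominators only at exponents $n$ divisible by a large power of $2$, and we show that boundedly many such exponents deal with all $\theta$ at a given scale. A differencing identity then takes us to $k$th powers.

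\begin{Remark}
If $\delta<1$, the factor $2^{v(n)}$ in (\ref{defn_S}) cannot be removed. Without it $H_{\delta,1}$ would be a subset of $F_\delta$, which is not an essential component by Theorem \ref{theorem_second}.
\end{Remark}

\section{Notation}

We write $\N=\{1,2,\dots\}$ and $A+B=\{a+b:a\in A,\ b\in B\}$. The symbol $\E$ denotes the average over a finite set. Up to the end of Section \ref{section_expansion} the letter $p$ runs over primes, and $\pi(P)$ is the number of primes $p\le P$.

For $\theta\in\R$ let $\|\theta\|$ be the distance from $\theta$ to the nearest integer, let $e(\theta)=e^{2\pi i\theta}$, and put
\[
\psi(\theta):=|1-e(\theta)|^2=4\sin^2\pi\theta.
\]
We will often use the inequalities
\begin{equation}\label{eq_psi}
16\|\theta\|^2\le\psi(\theta)\le\min(4,40\|\theta\|^2),\qquad \psi(\theta+\theta')\le2\psi(\theta)+2\psi(\theta').
\end{equation}
The notations $O$, $o$, $\ll$ and $\gg$ have their usual meaning. Implied constants, and the meaning of ``sufficiently large'', may depend on $\delta$, $k$ and $\gamma$.

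\section{A criterion for essential components}\label{section_criterion}

In this section, we give two conditions which together make a set an essential component (Proposition \ref{proposition_criterion} below).

Given a set $A$ and $N\in\N$, define $f:\Z\to\{0,1\}$ by $f(x)=0$ for $x\le0$, $f(x)=1_A(x)$ for $1\le x\le N$, and $f(x)=1$ for $x>N$. For $h\ge0$ put
\[
G(h):=|\{x\in\Z:f(x)=1,\ f(x+h)=0\}|.
\]
Thus $G(h)$ counts the positive $x\in A$ with $x+h\in[1,N]\setminus A$. By considering the value of $f(x+h)$ we see that
\begin{equation}\label{eq_subadditive}
G(h+h')\le G(h)+G(h').
\end{equation}

\subsection{Arbitrary shifts}

We begin with the averaging argument of \cite{erdos}.

\begin{Lemma}\label{lemma_erdos}
Let $\alpha\in(0,1)$ and $Y\in\N$, and suppose that $A(y)\ge\alpha y$ for all integers $y\ge Y$. Let $N$ be sufficiently large in terms of $\alpha$ and $Y$, and suppose that $N-A(N)\ge(1-\alpha)N/2$. Then $G(h)\ge\alpha(1-\alpha)N/10$ for some $1\le h\le N$.
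\end{Lemma}

\begin{proof}
Let $y_1<\dots<y_Z$ be the integers in $[1,N]\setminus A$. If $j\ge Y$, then $y_j-j=A(y_j)\ge\alpha y_j$, and hence $A(y_j)\ge\alpha j/(1-\alpha)$. Since $Z\ge(1-\alpha)N/2$, it follows that
\[
\sum_{h=1}^NG(h)=\sum_{j=1}^ZA(y_j)\ge\frac{\alpha}{1-\alpha}\cdot\frac{Z^2-Y^2}{2}\ge\frac{\alpha(1-\alpha)}{10}N^2.\qedhere
\]
\end{proof}

\subsection{Shifts from a thin set}

Let $H$ be a set of non-negative integers and let $K\in\N$.

\begin{Definition}
We say that $H$ is \textbf{$K$-expanding} if, for every sufficiently large $M\in\N$, there is a probability measure $\nu$ on $\Z$ with the following properties. Every integer in the support of $\nu$ is a sum of at most $K$ terms $\pm h$ with $h\in H$ and $h\le M(\log M)^K$, and
\begin{equation}\label{eq_expanding}
\sum_b\nu(b)\,\psi(b\theta)\ge K^{-1}\min(1,M\|\theta\|)^2\qquad\text{for all }\theta\in\R.
\end{equation}
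\end{Definition}

\begin{Definition}
We say that $H$ has \textbf{$K$-small gaps} if it meets the interval $[x-x(\log x)^{-1/K},x]$ for every sufficiently large $x$.
\end{Definition}

Both conditions become weaker as $K$ increases. Together they allow us to bound $G(h)$ for all $h$ in terms of the growth of $A$ under addition of $H$.

\begin{Lemma}\label{lemma_comparison}
Let $0\in H$, and suppose that $H$ is $K$-expanding and has $K$-small gaps. Put $E:=(A+H)(N)-A(N)$. If $N$ is sufficiently large in terms of $H$ and $K$, then
\[
G(h)\ll_KE+\frac{N}{\log N}\qquad\text{for all }0\le h\le N.
\]
\end{Lemma}

\begin{proof}
Clearly $G(h)\le E$ for $h\in H$. For $b\in\Z$ let
\[
Q(b):=\sum_{x\in\Z}|f(x+b)-f(x)|^2.
\]
Then $Q(-b)=Q(b)$, and $Q^{1/2}$ is subadditive by the triangle inequality. For $h\ge0$ we have $\sum_x(f(x+h)-f(x))=h$, and so
\begin{equation}\label{eq_QG}
Q(h)=2G(h)+h.
\end{equation}
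The function $u(x)=f(x+1)-f(x)$ is finitely supported. Writing $\widehat u(\theta)=\sum_xu(x)e(-x\theta)$, the Fourier transform of $f(\cdot+b)-f$ is $\widehat u(\theta)(e(b\theta)-1)/(e(\theta)-1)$. Parseval's identity gives
\begin{equation}\label{eq_parseval}
Q(b)=\int_0^1\psi(b\theta)\frac{|\widehat u(\theta)|^2}{\psi(\theta)}\,d\theta.
\end{equation}

Let $M=\lfloor N/(\log N)^{K+1}\rfloor$ and let $\nu$ be the corresponding measure. As $M(\log M)^K\le N/\log N$, subadditivity and (\ref{eq_QG}) show that $Q(b)\le K^2(2E+N/\log N)$ on the support of $\nu$. If $0\le h\le M$, then (\ref{eq_psi}) and (\ref{eq_expanding}) give
\[
\psi(h\theta)\le40\min(1,M\|\theta\|)^2\le40K\sum_b\nu(b)\psi(b\theta).
\]
Inserting this into (\ref{eq_parseval}), we obtain
\begin{equation}\label{eq_small_shifts}
G(h)\le Q(h)\le40K^3\Big(2E+\frac N{\log N}\Big)\qquad(0\le h\le M).
\end{equation}

Now let $M<h\le N$. Since $H$ has $K$-small gaps, we can subtract from $h$ an element of $H$ and leave a non-negative remainder of size at most $h(\log M)^{-1/K}$. We repeat this as long as the remainder exceeds $M$. Because $N(\log M)^{-K-2}\le M$, at most $K(K+2)$ steps are needed. The lemma follows from (\ref{eq_subadditive}) and (\ref{eq_small_shifts}).
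\end{proof}

Combining the last two lemmas gives the criterion.

\begin{Proposition}\label{proposition_criterion}\textbf{(Criterion)}
Let $0,1\in H$, and suppose that $H$ is $K$-expanding and has $K$-small gaps. Then $H$ is an essential component. Moreover there is $c=c(K)>0$ such that $\underline d(A+H)\ge\alpha+c\,\alpha(1-\alpha)$ whenever $\underline d(A)=\alpha$.
\end{Proposition}

\begin{proof}
Let $\alpha\in(0,1)$ and suppose that $A(y)\ge\alpha y$ for all integers $y\ge Y$. We claim that
\begin{equation}\label{eq_increment}
(A+H)(N)\ge\big(\alpha+c\,\alpha(1-\alpha)\big)N\qquad\text{for }N\ge N_0=N_0(\alpha,Y,H,K),
\end{equation}
where $c=c(K)\in(0,1/2]$. If $N-A(N)<(1-\alpha)N/2$, this is true already for $A(N)$. Otherwise Lemmas \ref{lemma_erdos} and \ref{lemma_comparison} give $E\gg_K\alpha(1-\alpha)N$, and $(A+H)(N)\ge\alpha N+E$. This proves (\ref{eq_increment}).

The assertion about $\underline d$ is trivial if $\underline d(A)=0$. Otherwise it follows by letting $\alpha$ increase to $\underline d(A)$ in (\ref{eq_increment}).

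Finally let $\sigma(A)=\alpha\in(0,1)$. Then (\ref{eq_increment}) holds with $Y=1$. Since $1\in A$ and $1\in H$, the least positive integer outside $A$ belongs to $A+H$. Hence for $N<N_0$ we have $(A+H)(N)/N\ge\min(1,\alpha+1/N_0)$. Therefore $\sigma(A+H)>\alpha$.
\end{proof}

\section{Proof of the main theorem}

In this section, we deduce Theorem \ref{theorem_main}, Corollary \ref{corollary_time} and one half of Theorem \ref{theorem_second} from Proposition \ref{proposition_criterion} and three further propositions, whose proofs are postponed.

\subsection{Key lemmas}

\begin{Proposition}\label{proposition_size}\textbf{(Size)}
For $x\ge2$ we have $H_{\delta,k}(x)\ll(\log x)^{1+3\delta}$. If $1/\delta\in\N$, then $H_{\delta,k}\cap[0,x]$ can be listed deterministically in time $(\log x)^{O(1)}$.
\end{Proposition}

\begin{Proposition}\label{proposition_gaps}\textbf{(Small gaps)}
Each of the sets $H_{\delta,k}$ and $F_1$ has $K$-small gaps for some $K$.
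\end{Proposition}

These two statements are elementary, and Section \ref{section_size} contains their proofs.

\begin{Proposition}\label{proposition_expansion}\textbf{(Expansion)}
Each of the sets $H_{\delta,k}$ and $F_1$ is $K$-expanding for some $K$.
\end{Proposition}

Proposition \ref{proposition_expansion} is proved in Section \ref{section_expansion}. It rests on the local problem, which is treated in Section \ref{section_local}.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{theorem_main} and Corollary \ref{corollary_time}]
The set $H_{\delta,k}$ contains $0$ and $1$. By Propositions \ref{proposition_gaps} and \ref{proposition_expansion} it satisfies the hypotheses of Proposition \ref{proposition_criterion} with some $K=K(\delta,k)$. Together with Proposition \ref{proposition_size} this proves the theorem. For the corollary choose $\delta\le\epsilon/3$ with $1/\delta\in\N$.
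\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_second} for $\gamma\ge1$]
Propositions \ref{proposition_criterion}, \ref{proposition_gaps} and \ref{proposition_expansion} show that $F_1$ is an essential component, and $F_\gamma$ contains $F_1$.
\end{proof}

The case $\gamma<1$ and Theorem \ref{theorem_third} are proved in Section \ref{section_negative}.

\section{Size and gaps}\label{section_size}

In this section, we check the two elementary properties of our sets.

\begin{proof}[Proof of Proposition \ref{proposition_size}]
We may assume that $x$ is large. The elements in (\ref{defn_H}) with $z=0$ have the form $(s2^a)^k$, so $O(\log x)$ of them are at most $x$. For the other elements we have $m\le n^2$ and thus $z\ge2^n/n^2-1$. If such an element is at most $x$, then $n\le X$ for some $X\ll\log x$. The number of possible tuples $(n,i,m,s,j)$ is
\[
\ll\sum_{n\le X}n^{2\delta}2^{v(n)}\ll X^{1+2\delta}\log X\ll(\log x)^{1+3\delta}.
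\]
Each tuple gives an integer with $O(\log x)$ binary digits, which is computed by ordinary integer arithmetic. If $1/\delta\in\N$, the inequalities in (\ref{defn_S}) can also be tested by integer arithmetic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition_gaps}]
Let $y$ be large and let $n$ be the largest positive integer with $2^n\le y\lfloor n^\delta\rfloor$. Then $n\ge\lfloor\log_2y\rfloor$. Put $m=\lceil2^n/y\rceil$. By the choice of $n$ we have $\lfloor n^\delta\rfloor/2<m\le n^\delta$. Also
\[
y\ge\lfloor2^n/m\rfloor>y(1-1/m)-1,
\]
and the right-hand side is $y-O(y(\log y)^{-\delta})$. With $y=x$ and $\delta=1$ this proves the claim for $F_1$. With $y=x^{1/k}$ it shows that the element $\lfloor2^n/m\rfloor^k$ of $H_{\delta,k}$ lies between $x-O(x(\log x)^{-\delta})$ and $x$.
\end{proof}

\section{Local problem}\label{section_local}

In this section, we fix the exponent $n$ and let the denominator run over the primes up to $P$. Put
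\[
\ell(P):=\lceil5\log_2P\rceil,
\]
so that $2^i<P^5$ for $0\le i<\ell(P)$. We shall establish the following estimate.

\begin{Proposition}\label{proposition_local}
Let $P\in\N$ be larger than an absolute constant. Let $n\in\N$ and $\beta\in\R$ satisfy
\[
|\beta|\le\frac1{200}\qquad\text{and}\qquad1\le2^n|\beta|\le2^P.
\]
Then
\[
\E_{p\le P}\,\E_{0\le i<\ell(P)}\ \psi\Big(\beta\Big\lfloor\frac{2^{n+i}}p\Big\rfloor\Big)\ge\frac1{1000}.
\]
\end{Proposition}

\subsection{Spacing}

The first step is to show that a real number $y$ which is not too large cannot have many of its quotients $y/p$ close together modulo $1$.

\begin{Lemma}\label{lemma_spacing}
Let $P$ be sufficiently large and let $y\in\R$ with $1\le|y|\le2^P$. There is a set $\mathcal P$ of at least $0.3\,\pi(P)$ primes $p\le P$ such that
\[
\Big\|\frac yp-\frac y{p'}\Big\|\ge P^{-5}\qquad\text{for all distinct }p,p'\in\mathcal P.
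\]
\end{Lemma}

\begin{proof}
Suppose that $\|y/p-y/p'\|<P^{-5}$ for some primes $p<p'\le P$. Then there is $a\in\Z$ with
\[
\Big|y-\frac{app'}{p'-p}\Big|<P^{-3}.
\]
Distinct fractions with denominators at most $P$ differ by at least $P^{-2}$. Hence at most one reduced fraction $V/W$ with $1\le W\le P$ lies within $P^{-3}$ of $y$, and it must equal $app'/(p'-p)$. Since $pp'$ is coprime to $p'-p$, both $p$ and $p'$ divide $V$.

If there is no such fraction, we let $\mathcal P$ consist of all primes up to $P$. Otherwise we take those which do not divide $V$. The bounds on $y$ give $1\le|V|\le2^{P+1}P$. A positive integer up to $X$ has at most $(1+o(1))\log X/\log\log X$ distinct prime factors. So, by the prime number theorem, we have discarded at most $(\log2+o(1))\pi(P)$ primes. As $\log2<0.7$, the lemma follows.
\end{proof}

\subsection{Digit changes}

A \emph{change} in a binary word is a pair of consecutive unequal digits. We expand real numbers in base $2$ so that no expansion ends in an infinite string of ones.

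\begin{Lemma}\label{lemma_digits}
Let $P$ be sufficiently large and let $y\in\R$ with $1\le|y|\le2^P$. Then
\[
\E_{p\le P}\,\E_{0\le i<\ell(P)}\ \psi(2^iy/p)\ge\frac1{200}.
\]
\end{Lemma}

\begin{proof}
Write $\ell=\ell(P)$ and let $\mathcal P$ be as in Lemma \ref{lemma_spacing}. To $p\in\mathcal P$ attach the word formed by the first $\ell$ binary digits of the fractional part of $y/p$. Since $2^{-\ell}\le P^{-5}$, these words are distinct. The number of words of length $\ell$ with at most $\ell/100$ changes is at most
\[
2\sum_{j\le\ell/100}\binom\ell j\le2(100e)^{\ell/100}\ll P^{0.41}.
\]
Hence at least $\pi(P)/4$ primes have a word with more than $\ell/100$ changes.

If the digits in positions $i+1$ and $i+2$ differ, then the fractional part of $2^iy/p$ lies in $[1/4,3/4]$, and $\psi(2^iy/p)\ge2$. The average in the lemma is therefore at least $\frac14\cdot\frac1{100}\cdot2$.
\end{proof}

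\subsection{Conclusion}

It remains to account for the integer parts.

\begin{proof}[Proof of Proposition \ref{proposition_local}]
Put $y=2^n\beta$. The numbers $\beta\lfloor2^{n+i}/p\rfloor$ and $2^iy/p$ differ by at most $|\beta|$, so (\ref{eq_psi}) gives
\[
\psi\big(\beta\lfloor2^{n+i}/p\rfloor\big)\ge\tfrac12\psi(2^iy/p)-40\beta^2.
\]
By Lemma \ref{lemma_digits} the average of the right-hand side is at least $\frac1{400}-\frac1{1000}>\frac1{1000}$.
\end{proof}

\section{Expansion condition}\label{section_expansion}

In this section, we prove Proposition \ref{proposition_expansion}. It is enough to construct $\nu$ when $M=2^{kL}$ with $L$ large, where $k=1$ in the case of $F_1$. Indeed, replacing $M$ by the next number of this form does not decrease the right-hand side of (\ref{eq_expanding}), and it changes $M(\log M)^K$ by a bounded factor, which is absorbed by increasing $K$. We may also assume that $|\theta|\le1/2$.

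\subsection{Extreme frequencies}

Both $1$ and $M/2^k=(2^{L-1})^k$ belong to the set under consideration. By (\ref{eq_psi}),
\[
\psi(\theta)\gg1\quad\text{if }|\theta|>\frac1{200\,k!},\qquad\qquad\psi(M\theta/2^k)\gg(M\theta)^2\quad\text{if }|\theta|<\frac1M.
\]
We will take $\nu$ to be the average of the point masses at $1$ and at $M/2^k$ and of $O(1)$ further probability measures $\mu$. These must be independent of $\theta$ and satisfy the support condition. It then suffices to show that for every $\theta$ with
\begin{equation}\label{eq_middle}
\frac1M\le|\theta|\le\frac1{200\,k!}
\end{equation}
one of the further measures satisfies
\begin{equation}\label{eq_goal}
\sum_b\mu(b)\psi(b\theta)\ge\frac1{1000}.
\end{equation}

\subsection{The set $F_1$}

Here a single measure is enough. Let $\mu$ be the distribution of $\lfloor2^{L+i}/p\rfloor$, where the prime $p\le L$ and the integer $0\le i<\ell(L)$ are uniform and independent. It is supported on $F_1\cap[0,L^5M]$. If $\theta$ satisfies (\ref{eq_middle}), then Proposition \ref{proposition_local} with $n=P=L$ and $\beta=\theta$ gives (\ref{eq_goal}).

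\subsection{The sets $H_{\delta,k}$}

Let $T$ be the largest power of $2$ with $T^2\le(L/2)^\delta$, so that $T\ge L^{\delta/3}$. Let
\[
\mathcal J:=\{1,T,T^2,\dots\}\cap[1,L/2].
\]
Then $|\mathcal J|\le1+3/\delta$. For $J\in\mathcal J$ and $0\le j\le k$ put
\[
n=J\lfloor L/J\rfloor,\qquad P=T^2J,\qquad c_j=2^{\lfloor jn/k\rfloor},
\]
and let $\mu_{J,j}$ be the distribution of
\[
k!\,c_j^{k-1}\Big\lfloor\frac{2^{n+i}}p\Big\rfloor,
\]
where $p\le P$ and $0\le i<\ell(P)$ are uniform and independent. There are $O(1)$ of these measures. We first check the support condition.

\begin{Lemma}\label{lemma_support}
Every integer in the support of $\mu_{J,j}$ is a sum of $2^k$ terms $\pm h$ with $h\in H_{\delta,k}$ and $h\le L^{11k}M$.
\end{Lemma}

\begin{proof}
We have $L/2\le n\le L$, and $J$ is a power of $2$ dividing $n$. Hence $P\le n^\delta2^{v(n)}$. Also $P\le L^2$, so $\ell(P)\le n^\delta$ for large $L$. Thus $z=\lfloor2^{n+i}/p\rfloor$ belongs to $S_\delta(n)$, and so does $0$.

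The $(k-1)$th difference of $x^k$ with step $c_j$ is $k!\,c_j^{k-1}x$ plus a constant. Therefore
\[
k!\,c_j^{k-1}z=\sum_{s=0}^{k-1}(-1)^{k-1-s}\binom{k-1}s\big((sc_j+z)^k-(sc_j)^k\big).
\]
Counted with multiplicity, the right-hand side has $2^k$ terms, and all the $k$th powers in it belong to $H_{\delta,k}$. Finally $sc_j+z\le(k+P^5)2^L\le L^{11}2^L$.
\end{proof}

Next we choose, for a given frequency, the measure which detects it.

\begin{Lemma}\label{lemma_choice}
If $\theta$ satisfies (\ref{eq_middle}), then (\ref{eq_goal}) holds with $\mu=\mu_{J,j}$ for some $J\in\mathcal J$ and $0\le j\le k$.
\end{Lemma}

\begin{proof}
Write $M|\theta|=2^w$, so that $0\le w\le kL$. Let $J$ be the largest element of $\mathcal J$ with $J\le\max(1,w/k)$. We claim that
\begin{equation}\label{eq_w}
k(L-n)\le w\le2kTJ.
\end{equation}
The first inequality follows from $L-n\le J-1$. If $TJ\in\mathcal J$, the second follows from the maximality of $J$. Otherwise $TJ>L/2$, and it follows from $w\le kL$.

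Put $\beta_j=k!\,c_j^{k-1}\theta$. By (\ref{eq_middle}) we have $|\beta_0|\le1/200$. Let $j\le k$ be the largest index with $|\beta_j|\le1/200$. Since $c_j\le2^n$, we get from (\ref{eq_w}) that
\[
2^n|\beta_j|\le k!\,2^{kn}|\theta|\le k!\,2^w\le2^{T^2J}=2^P
\]
for large $L$. If $j=k$, then (\ref{eq_w}) also gives
\[
2^n|\beta_j|=k!\,2^{w-k(L-n)}\ge1.
\]
If $j<k$, then $|\beta_{j+1}|>1/200$ and $c_{j+1}/c_j\le2^{n/k+1}$, so that
\[
2^n|\beta_j|\ge\frac{2^{\,n-(k-1)(n/k+1)}}{200}=\frac{2^{\,n/k-k+1}}{200}\ge1
\]
for large $L$. As $P\ge T^2$ is large, Proposition \ref{proposition_local} applies with $\beta=\beta_j$, and its conclusion is (\ref{eq_goal}).
\end{proof}

With Lemmas \ref{lemma_support} and \ref{lemma_choice} the proof of Proposition \ref{proposition_expansion} is complete.

\section{Sets which are not essential components}\label{section_negative}

In this section, we finish the proof of Theorem \ref{theorem_second} and prove Theorem \ref{theorem_third}. In both cases we find many independent characters such that each element of $H$ disturbs only boundedly many of them. A niveau set in the sense of Ruzsa \cite{ruzsa} is then almost invariant under addition of $H$.

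\subsection{Integers}

\begin{Lemma}\label{lemma_niveau}
Let $0<\gamma<1$ and $\eta>0$. For every sufficiently large $L\in\N$ there are sets $B,B'\subseteq\Z$, periodic modulo $2^{\lfloor L/2\rfloor}$, such that $B$ has density at least $1/2$, $B'$ has density at most $1/2+\eta$, and
\[
B+(F_\gamma\cap[0,2^L])\subseteq B'.
\]
\end{Lemma}

\begin{proof}
Let $\Sigma_r=\sum_{j=1}^r\cos2\pi U_j$, where the $U_j$ are independent and uniform on $[0,1]$. Its distribution is continuous and symmetric, and $\mathbb P(\Sigma_r\le1)>1/2$. By the central limit theorem we can fix $r$ with $\mathbb P(\Sigma_r\le4)<1/2+\eta$.

Let $\Lambda$ be the least common multiple of the positive integers up to $(2L)^\gamma$. Chebyshev's estimate gives $\Lambda=2^{o(L)}$. For $1\le j\le r$ put $n_j=\lfloor jL/(2r)\rfloor$ and $\theta_j=\Lambda2^{-n_j}$, and define
\[
\Phi(x)=\sum_{j=1}^r\cos2\pi\theta_jx,\qquad B=\{x:\Phi(x)\le1\},\qquad B'=\{x:\Phi(x)\le4\}.
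\]
These sets are periodic modulo $2^{n_r}=2^{\lfloor L/2\rfloor}$. For a fixed non-zero $(a_1,\dots,a_r)\in\Z^r$ and large $L$ we have $0<|\sum_ja_j\theta_j|<1$, so $e(x\sum_ja_j\theta_j)$ has mean zero over a period. By Weyl's criterion, the distribution of $(\theta_1x,\dots,\theta_rx)$ over a period tends to the uniform distribution on $(\R/\Z)^r$ as $L\to\infty$. This gives the two density bounds.

Let $b=\lfloor2^n/m\rfloor\le2^L$ with $m\le n^\gamma$. Then $n\le2L$, so $m\mid\Lambda$. We have
\[
\Big|\theta_jb-\frac\Lambda m2^{n-n_j}\Big|\le\theta_j=o(1).
\]
The number $(\Lambda/m)2^{n-n_j}$ is an integer if $n\ge n_j$, and it is $o(1)$ if $n\le n_j-L/(4r)$. Hence $\|\theta_jb\|=o(1)$, uniformly in $b$, for all but at most one $j$. The same is true for $b=0$ and $b=1$. It follows that $|\Phi(x+b)-\Phi(x)|\le3$ for all $x$, which proves the inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_second} for $\gamma<1$]
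Choose a rapidly increasing sequence $L_1<L_2<\cdots$, and let $B_j,B_j'$ be given by Lemma \ref{lemma_niveau} with $L=L_j$ and $\eta=1/j$. Put $N_0=0$, $N_j=2^{L_j}$ and $N_j'=2^{\lfloor3L_j/4\rfloor}$. We may assume that $N_j'/2-N_{j-1}\ge N_j^{1/2}$. Let $A$ consist of all integers in the intervals $(N_{j-1},N_j']$, together with the elements of $B_j$ in $(N_j',N_j]$.

We have $A(N)\ge N/2$ for all $N$. Indeed, if this holds at $N_{j-1}$, then it holds throughout $(N_{j-1},N_j']$. For $N\in(N_j',N_j]$ the periodicity of $B_j$ gives
\[
A(N)\ge N_j'-N_{j-1}+\frac{N-N_j'}2-N_j^{1/2}\ge\frac N2.
\]
On the other hand $F_\gamma(N_j)\ll L_j^2$, and so
\[
(A+F_\gamma)(N_j)\le|B_j'\cap[1,N_j]|+O(N_j'L_j^2)\le\big(\tfrac12+o(1)\big)N_j.
\]
Thus $\sigma(A)=\sigma(A+F_\gamma)=1/2$.
\end{proof}

\subsection{Polynomials}

In this subsection $p$ is the characteristic of $\F_q$, and $H$ is as in Theorem \ref{theorem_third}. The characters now come from the Frobenius map, through the same mechanism as in Ledrappier's example \cite{ledrappier}. The \emph{weight} of a vector is the number of its non-zero coordinates.

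\begin{Lemma}\label{lemma_frobenius}
There is $w_0\in\N$, depending only on $q$ and $g_1,\dots,g_r$, with the following property. For every $m\in\N$ there are a non-zero $f\in\F_q[t]$ and a surjective $\F_p$-linear map $\F_q[t]/(f)\to\F_p^m$ which sends every element of $H$ to a vector of weight less than $w_0$.
\end{Lemma}

\begin{proof}
After adding $t$ to the generators we may assume that $H$ is infinite. Fix an irreducible polynomial $f_0$ which divides no $g_i$, let $\xi$ be a root of $f_0$, and put $\mathbb K=\F_q(\xi)$. Fix $z\in\N$ with $p^z>\sum_i\deg g_i$. Let $Q=p^{zs}$, where $s\in\N$ will tend to infinity, and put $f=f_0^Q$.

The substitution $t=\xi+u$ gives a ring homomorphism $\F_q[t]\to R:=\mathbb K[u]/(u^Q)$. Its kernel is $(f)$, because $\xi$ is a simple root of $f_0$. Comparing cardinalities, we see that it identifies $\F_q[t]/(f)$ with $R$. The image $\Gamma$ of $H\setminus\{0\}$ is the group of units generated by the $g_i$. The $Q$th power of a unit of $R$ lies in $\mathbb K^*$, so the order of every unit divides $Q':=Q(|\mathbb K|-1)$. Hence
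\[
|\Gamma|\le(Q|\mathbb K|)^r.
\]
Also $|\Gamma|\to\infty$ as $s\to\infty$, since $H$ is infinite.

Let $\lambda:R\to\mathbb K$ be the coefficient of $u^{Q-1}$. We show that $\lambda$ vanishes on most of $\Gamma$. Suppose that, for some $0\le a\le z(s-1)$, the base $p$ digits of all of $e_1,\dots,e_r$ vanish in the positions $a,\dots,a+z-1$. Then $e_i=e_i'+p^{a+z}e_i''$ with $0\le e_i'<p^a$. So there are $U,V\in\mathbb K[u]$ with
\[
\prod_ig_i(\xi+u)^{e_i}=U(u)\,V(u^{p^{a+z}}),\qquad\deg U\le(p^z-1)(p^a-1)<p^{a+z}-1.
\]
Since $Q-1\equiv p^{a+z}-1\pmod{p^{a+z}}$, the coefficient of $u^{Q-1}$ in this product is zero.

If the $e_i$ are independent and uniform in $[0,Q')$, then $\prod_ig_i^{e_i}$ is uniform in $\Gamma$, and the lowest $zs$ digits of the $e_i$ are independent and uniform. Considering $a=0,z,\dots,(s-1)z$, we find that a uniform element $h\in\Gamma$ satisfies
\begin{equation}\label{eq_sparse}
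\mathbb P(\lambda(h)\ne0)\le(1-p^{-rz})^s=Q^{-\kappa},
\end{equation}
where $\kappa>0$ does not depend on $s$. Fix an integer $w_0>r/\kappa$.

Choose $h_1,\dots,h_m\in\Gamma$ uniformly and independently, and consider the map
\[
R\to\F_p^m,\qquad x\mapsto\big(\mathrm{Tr}_{\mathbb K/\F_p}\lambda(h_jx)\big)_{j=1}^m.
\]
For fixed $b\in\Gamma$ the elements $h_jb$ are again uniform and independent. By (\ref{eq_sparse}), the probability that some $b\in\Gamma$ is sent to a vector of weight at least $w_0$ is at most
\[
(Q|\mathbb K|)^r\,m^{w_0}\,Q^{-\kappa w_0}.
\]
The pairing $(h,x)\mapsto\mathrm{Tr}\,\lambda(hx)$ on $R$ is non-degenerate, as one sees by looking at the lowest term of $h$. Hence the map is surjective unless $h_1,\dots,h_m$ are linearly dependent over $\F_p$, and this has probability at most $p^m/|\Gamma|$. Both probabilities tend to zero as $s\to\infty$, so a suitable choice exists.
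\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_third}]
The weight of a uniform vector in $\F_p^m$ is binomially distributed, and it takes each value with probability $O_p(m^{-1/2})$. Let $w$ be the least integer such that the weight is at most $w$ with probability at least $\alpha$. Pull back the set of vectors of weight at most $w$ by the map of Lemma \ref{lemma_frobenius}. Adding an element of $H$ raises the weight by less than $w_0$. So, taking $m$ large, we obtain for every $j\in\N$ a non-zero polynomial $f_j$ and a union $B^{(j)}$ of residue classes modulo $f_j$ such that both $B^{(j)}$ and $B^{(j)}+H$ have density in $[\alpha,\alpha+1/j]$.

Choose $n_1<n_2<\cdots$ with $n_j\ge\deg f_j$ and $n_{j+1}\ge2n_j$, and put
\[
A=\bigcup_{j\ge1}\{x\in B^{(j)}:n_j\le\deg x<n_{j+1}\}.
\]
The polynomials of any given degree $n\ge\deg f_j$ are equidistributed modulo $f_j$. Hence $q^{-n}|A_n|\to\alpha$. Since $|H_n|\le qn^r+1$, for $n=n_{j+1}$ we have
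\[
|A_n+H_n|\le(\alpha+1/j)q^n+q^{n_j}|H_n|=(\alpha+o(1))q^n.
\]
As $A_n\subseteq A_n+H_n$ for every $n$, the theorem follows.
\end{proof}

\end{document}
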